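# Architecture of an optimal passive link between the core and the surface of a nano brain

Claude

*Autonomous unpublished manuscript*

**A nano brain is governed by a code that must travel from a small core to a distant surface. Placing highly conducting seeds along the curve $r=a\sin k\theta$ was proposed as a way to carry this code from 10 nm to 20 μm (Bandyopadhyay, Fujita & Pati, 2008). Here we ask how much code any arrangement can carry, and answer the question for diffusive transport. Let $\rho$ and $R$ be the radii of the core and the surface, and let $K$ be the conductivity contrast. We prove that the largest number of instructions that one carrier can distinguish with error $\varepsilon$ has order $1+K/\Lambda^2$, where $\Lambda=\ln(\varepsilon^{-1}\ln(R/\rho))$. Size therefore costs only a double logarithm. At high contrast, every code in an isotropic medium obeys $\sum_i\Lambda_i^2\le(1+o(1))K/4$, and the constant $1/4$ is optimal. It is attained by nested funnels made of two materials. Thin rose-shaped wires, by comparison, fail at a radius polynomial in $K$. The same method shows that the largest number of independent potentials growing no faster than $|x|^\gamma$ has order $1+K/\ln^2(1/\gamma)$ for small $\gamma$, and it fixes the leading constant to within 10%. Earlier work gave the upper bound $O(K^2)$ (Li & Wang, 2000) and a single nonconstant potential with exponentially small $\gamma$ (Guerra, 2026).**

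# I. Introduction: the essential function of the core-to-surface link

The nano brain of Bandyopadhyay, Fujita and Pati (2008) is a ball with a central control unit (CCU) at its core and a cellular network on its surface. Carriers travelling outward tell the network which rule to run. Those authors observe that growth to micrometre size would erase the CCU code, and their remedy is a rose-shaped pattern of conducting seeds. They give no transport equation and no measure of how much code survives. We supply both, and then optimize over all arrangements.

We treat the ball $B_R\subset\mathbb R^3$ as a continuum in which carriers diffuse. A *medium* is a measurable symmetric conductivity $\sigma$, and a *potential* is a weak solution of

$$\operatorname{div}(\sigma\nabla u)=0,\qquad I\le\sigma\le KI. \tag{1}$$

We consider two classes of media, each with an effective contrast $\kappa$:

$$\kappa=K\ \text{ for general media},\qquad \kappa=\frac{(K+1)^2}{4K}\ \text{ for scalar media}. \tag{2}$$

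In both cases $1\le\kappa\le K\le4\kappa$.

Potentials are locally Hölder continuous, with bounds depending only on $K$. They obey the comparison principle and the strong maximum principle (Gilbarg & Trudinger, 2001, Ch. 8). The potential with continuous boundary values $f$ is $\int f\,d\omega_x$, where $\omega_x$ is a probability measure on $\partial B_R$ (Littman, Stampacchia & Weinberger, 1963). This measure is the law of the arrival point of a carrier released at $x$. For each Borel set $\Gamma$, the function $x\mapsto\omega_x(\Gamma)$ is a potential.

A *code* with tolerances $\varepsilon_1,\dots,\varepsilon_N$ consists of release points $x_i\in\overline B_\rho$ and disjoint Borel patches $\Gamma_i\subset\partial B_R$ such that

$$\omega_{x_i}(\Gamma_i)\ge1-\varepsilon_i .$$

The CCU chooses the release point, and the surface reads the patch. We scale lengths so that $\rho=1$ and put

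$$T=\ln(R/\rho),\qquad \Lambda_i=\ln(T/\varepsilon_i).$$

Throughout, $T\ge1$ and $0<\varepsilon_i\le1/20$. The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

Our first result is a budget that every code must respect.

**Theorem 1.** *For each $\eta\in(0,1)$ there is $M$ such that the following holds in either class. Suppose that $M\le\Lambda_i\le\sqrt\kappa/M$ and $T\ge M\ln\Lambda_i$ for all $i$.*

*(a) Every code in every medium satisfies $\sum_i\Lambda_i^2\le(1+\eta)\kappa$.*

*(b) If the unit sphere contains disjoint caps with area fractions $(1+\eta)\Lambda_i^2/\kappa$, then some medium carries a code with these tolerances. In the scalar class this medium takes only the values $1$ and $K$.*

*The coefficient $1$ of $\kappa$ in (a) is optimal.*

For a common tolerance $\varepsilon$, write $\Lambda=\ln(T/\varepsilon)$. Let $N^*$ be the size of the largest code over all media of the class.

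**Theorem 2.** *For all $K,T,\varepsilon$ we have $N^*\asymp1+K/\Lambda^2$. If $\Lambda$, $K/\Lambda^2$ and $T/\ln\Lambda$ tend to infinity, then*

$$\frac{\pi}{\sqrt{12}}-o(1)\le\frac{N^*\Lambda^2}{\kappa}\le1+o(1).$$

The surface can also average many carriers with signed weights. If a potential on $\mathbb R^3$ grows like $|x|^\gamma$, then weights of size $O(R^\gamma)$ recover its value at the release point in expectation. Let $D(K,\gamma)$ be the largest dimension, over general media on $\mathbb R^3$, of the space of potentials with $u=O(|x|^\gamma)$ at infinity.

**Theorem 3.** *For $K\ge1$ and $0<\gamma\le10^{-5}$ we have $D(K,\gamma)\asymp1+K/\ln^2(1/\gamma)$. If $\gamma\to0$ and $K/\ln^2(1/\gamma)\to\infty$, then*

$$\frac{\pi}{\sqrt{12}}-o(1)\le\frac{D(K,\gamma)\ln^2(1/\gamma)}{K}\le1+o(1).$$

The closest earlier results concern $D$. The Harnack inequality of Bombieri and Giusti (1972) gives $D=1$ for $\gamma\le e^{-C\sqrt K}$. Theorem 2 of Li and Wang (2000) gives $D\le CK^2$ for $\gamma\le1$. The radially conducting medium of Piccinini and Spagnolo (1972) has about $1+K\gamma$ such potentials. Guerra (2026) proved that $D\ge2$ for some $\gamma\le e^{-c\sqrt K}$, which disproved a long-standing conjecture. (His ellipticity constant is the square root of our $K$.) Theorem 3 fills the range between these results. At $\gamma=1/K$, for example, they place $D$ between a constant and $CK^2$, whereas its order is $K/\ln^2K$. We know of no earlier counterpart of Theorem 1.

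Several ingredients are borrowed. Our construction uses Guerra's mechanism, in which wells of a weighted Laplacian on the sphere produce exponentially small exponents. His symmetric coefficient is built around one solution. We need one medium that serves many solutions, has the best constant, and can be made of two isotropic materials. The upper bounds use the logarithmic test function of Moser (1961), a differential inequality in the manner of Carleman (1933), and the sphere-by-sphere estimates of Bella and Schäffner (2021). The count in Theorem 3 combines determinant growth (Colding & Minicozzi, 1997; Li & Wang, 2000) with the optimal designs of Kiefer and Wolfowitz (1960).

# II. Basic design principles

## A. The funnel

Write $x=e^t\theta$ with $\theta\in S^2$. Fix an open cap with centre $p$ and angular radius $\alpha\le\pi/2$. Let $(\vartheta,\varphi)$ be polar coordinates about $p$.

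In the cone over this cap, the surfaces $t+\sqrt\kappa\,\vartheta=\text{const}$ form nested funnels that close in on the axis as $t$ increases. Their unit normal is $\mathbf n=(e_r+\sqrt\kappa\,e_\vartheta)/\sqrt{\kappa+1}$. We give the medium conductivity $\kappa$ along these surfaces and $1$ across them:

$$\sigma^*=\kappa I-(\kappa-1)\,\mathbf n\otimes\mathbf n .$$

Put

$$g=\frac{\kappa-1}{2\sqrt\kappa},\qquad A=1+g^2,\qquad \beta=\frac{2\kappa}{\kappa+1}.$$

Comparing coefficients gives

$$\sigma^*\xi\cdot\xi=\beta\left[A\xi_r^2+(\xi_\vartheta-g\xi_r)^2\right]+\kappa\,\xi_\varphi^2. \tag{3}$$

The cross term is removed by the coordinate

$$\tau=t-G(\theta),\qquad G=g(\alpha-\vartheta).$$

Indeed, $\partial_\vartheta-g\partial_t$ at fixed $t$ is $\partial_\vartheta$ at fixed $\tau$. Let $u=e^{\gamma\tau}Y(\theta)$, and let $\chi$ be a test function vanishing near the origin. Integrating by parts in $\tau$ gives, over the cone,

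$$\int\sigma^*\nabla u\cdot\nabla\chi\,dx=\beta\int e^{(\gamma+1)\tau}\int e^{G}\left[q(Y,\chi)-A\gamma(\gamma+1)Y\chi\right]d\theta\,d\tau. \tag{4}$$

Here $q(Y,\chi)=Y_\vartheta\chi_\vartheta+(\kappa/\beta)Y_\varphi\chi_\varphi/\sin^2\vartheta$, with derivatives taken at fixed $\tau$.

The problem thus becomes a self-adjoint eigenvalue problem with weight $e^G$. We call $H=g\alpha$ the *depth* of the funnel and assume $H\ge2$. The conductivity ratio is only $\kappa$, but the weight varies by the factor $e^H$.

## B. Leakage from a funnel

Take the trial function $Y_0=\min(1,G)$ on the cap. Its gradient has size $g$ on a ring of area at most $2\pi\alpha/g$, where $e^G\le e$, and vanishes elsewhere. On the cap $\vartheta<1/g$, whose area is at least $2/g^2$, we have $Y_0=1$ and $e^G\ge e^{H-1}$. Hence

$$\frac{\int e^Gq(Y_0,Y_0)}{\int e^GY_0^2}\le\pi e^2g^2He^{-H}\le24AHe^{-H}. \tag{5}$$

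Let $\lambda$ be the first Dirichlet eigenvalue on the cap among functions of $\vartheta$. Its eigenfunction $Y$ is positive and satisfies

$$(e^G\sin\vartheta\,Y')'=-\lambda e^G\sin\vartheta\,Y,\qquad Y'(0)=0,\quad Y(\alpha)=0.$$

It is therefore decreasing. Normalize $Y(0)=1$ and extend $Y$ by zero. Define $\gamma>0$ by $A\gamma(\gamma+1)=\lambda$. By (5), $\gamma\le24He^{-H}$.

For $w=e^{\gamma\tau}Y$ and $\chi\ge0$, the inner integral in (4) reduces to a boundary term with the sign of $Y'(\alpha)\le0$. So $w$ is a subsolution away from the origin, whatever the medium outside the cone. It is bounded and in $H^1$ near the origin, and a point has zero capacity. Hence $w$ is a subsolution in all of $B_R$.

Let $u$ be the potential with boundary values $Y$. On $\partial B_R$ we have $w\le e^{\gamma T}Y$, while $w(p)=e^{-\gamma H}$. Comparison gives

$$u(p)\ge e^{-\gamma(T+H)}\ge1-24H(T+H)e^{-H}.$$

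Since $0\le Y\le1$, a carrier released at $p$ arrives over the cap with probability at least $u(p)$.

## C. Building funnels from two materials

We use the lamination theorem (Murat & Tartar, 1997; Allaire, 2002, Ch. 1). Let $\psi$ be smooth with $\nabla\psi\ne0$, and let $s$ be periodic and bounded between positive constants. Then $s(j\psi)I$ H-converges as $j\to\infty$. The limit has the harmonic mean of $s$ as its eigenvalue along $\nabla\psi$, and the arithmetic mean in the perpendicular directions. H-convergence is local, and it implies weak $H^1$ convergence of solutions with fixed Dirichlet data.

In each cone take $\psi=t+\sqrt\kappa\,\vartheta$. Let $s$ equal $K$ on half of its period and $1$ on the other half. Outside the cones take $\sigma=1$. The two means are $2K/(K+1)$ and $(K+1)/2$, and their ratio is the scalar value of $\kappa$ in (2). The limit in each cone is therefore a constant multiple of $\sigma^*$, so Section II.B applies to it.

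The uniform Hölder bound turns weak convergence into convergence of $u(p)$. Choosing $j$ large, we obtain the following in both classes.

**Lemma 1.** *Given finitely many disjoint caps of radii $\alpha_i\le\pi/2$ and depths $H_i=g\alpha_i\ge2$, there is a medium carrying a code with errors at most $25H_i(T+H_i)e^{-H_i}$. In the scalar class it takes only the values $1$ and $K$.*

Since $T+H_i\le2TH_i$, the tolerance $\varepsilon_i$ is met whenever

$$50H_i^2e^{-H_i}\le e^{-\Lambda_i}. \tag{6}$$

## D. Spherical assembly

**Lemma 2.** *If there are $N$ disjoint caps of radius $\alpha\le\pi/2$ and depth $H\ge2$, with $\kappa=K$, then $D(K,24He^{-H})\ge N$.*

*Proof.* Use $\sigma^*$ in each cone. Outside the cones, take radial conductivity $\beta A=(K+1)/2$ and tangential conductivity $\beta$. Both lie in $[1,K]$. There, set $G=0$ and $q(Y,\chi)=\nabla_\theta Y\cdot\nabla_\theta\chi$. Then $G$ is Lipschitz on $S^2$, and (4) holds on the whole space.

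The eigenproblem $\int e^Gq(Y,\chi)=\lambda\int e^GY\chi$ on $S^2$ is uniformly elliptic. It has discrete spectrum and bounded eigenfunctions. The $N$ trial functions of Section II.B live in disjoint caps. By (5) and the min–max principle, the first $N$ eigenvalues are at most $24AHe^{-H}$.

Solve $A\gamma_j(\gamma_j+1)=\lambda_j$ with $\gamma_j\ge0$. By (4), each $e^{\gamma_j\tau}Y_j$ is a potential, the origin being removable as before. It grows with exponent $\gamma_j\le24He^{-H}$. These potentials are independent, as one sees on the surface $\tau=0$. ∎

We need two packing facts. First, a maximal family of disjoint caps of radius $\alpha\le\pi/2$ has at least $1/\alpha^2$ members, because the doubled caps cover the sphere. Second, as $\alpha\to0$, disjoint caps of radius $\alpha$ can cover a fraction $\pi/\sqrt{12}-o(1)$ of the sphere. To see this, transfer the hexagonal packing to many small, nearly flat patches.

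# III. Operational limits for every arrangement

## A. Flux through a sphere

Let $h>0$ be a potential in a ball about the origin, and put $v=-\ln h$. Write $\langle\cdot\rangle$ for the average over $\theta\in S^2$ at fixed $t$, and $\mathbf 1_k$ for the indicator of $\{v>k\}$. Define

$$\mu_k(t)=\langle\mathbf 1_k\rangle,\qquad f_k(t)=\langle|\nabla_\theta v|\mathbf 1_k\rangle,\qquad E_k(t)=\frac1{4\pi}\int_{B_{e^t}}\mathbf 1_k\,\sigma\nabla v\cdot\nabla v\,dx .$$

If $v>k$ somewhere in $\overline B_{e^t}$, the maximum principle shows that $\mu_k>0$ at $t$ and at all larger radii.

The coarea formula and the isoperimetric inequality on $S^2$ give, for almost every $t$,

$$f_k\ge\int_k^\infty\sqrt{\mu_l(1-\mu_l)}\,dl .$$

In particular, for $d>0$,

$$\mu_{k+d}\le2f_k^2/d^2\qquad\text{if }\mu_k\le\tfrac12. \tag{7}$$

**Lemma 3.** *For almost every $t$ with $\mu_k(t)>0$,*

$$E_k'\ge e^t\,\frac{f_k^2}{\mu_k}+e^{-t}\,\frac{E_k^2}{K\mu_k}, \tag{8}$$

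$$E_k'\ge\frac{2}{\sqrt\kappa}\,\frac{f_k}{\mu_k}\,E_k. \tag{9}$$

*Proof.* Testing (1) for $h$ with $\chi/h$ gives

$$\int\chi\,\sigma\nabla v\cdot\nabla v=-\int\sigma\nabla v\cdot\nabla\chi .$$

Take $\chi=\zeta(|x|)\min(1,(v-k)_+/\delta)$, where $\zeta$ is a decreasing cutoff. The term in which the second factor is differentiated is nonpositive on the right, so we drop it. Let $\delta\to0$, and then let $\zeta$ tend to the indicator of $[0,e^t]$. With $P=e^t\nabla v$, we obtain for almost every $t$

$$0\le E_k\le e^t\langle(\sigma P\cdot e_r)\mathbf 1_k\rangle,\qquad E_k'=e^t\langle(\sigma P\cdot P)\mathbf 1_k\rangle .$$

Split $P$ into a multiple of $e_r$ and a part that is $\sigma$-orthogonal to $e_r$. The second part has tangential component $\nabla_\theta v$, so

$$\sigma P\cdot P\ge|\nabla_\theta v|^2+(\sigma P\cdot e_r)^2/K .$$

The Cauchy–Schwarz inequality now gives (8). The arithmetic–geometric mean inequality then gives (9) with $\kappa=K$.

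For scalar $\sigma$, Cauchy–Schwarz gives the stronger bound

$$E_k'\ge\frac{e^tf_k^2}{\langle\sigma^{-1}\mathbf 1_k\rangle}+\frac{e^{-t}E_k^2}{\langle\sigma\mathbf 1_k\rangle}.$$

By Kantorovich's inequality, the product of the denominators is at most $\mu_k^2(K+1)^2/(4K)$. This proves (9) in the scalar class. ∎

Suppose that $\mu_k\le m$ on a subset of $(t,t')$ of measure $s$. Integrating $(-1/E_k)'\ge e^{-t'}/(K\mu_k)$ over $(t,t')$ gives

$$E_k(t)\le Kme^{t'}/s. \tag{10}$$

## B. The cost of crossing one shell

**Lemma 4.** *Let $h>0$ be a potential in $B_e$, and let $0<m\le1/2$. If $\mu_k\le m$ on a subset of $(0,1)$ of measure at least $1/2$, then $v\le k+314\sqrt{Km}$ on $\overline B_1$.*

*Proof.* Put $d=314\sqrt{Km}$ and suppose the conclusion fails. Then $\mu_{k+d}>0$ throughout $(0,1)$. Define

$$k_j=k+d(1-2^{-j}),\qquad m_j=16^{-j}m,\qquad s_j=2^{-j}/16 .$$

We construct nested sets $I_j\subset(0,1)$ with $|I_j|\ge(1+2^{-j})/4$ on which $\mu_{k_j}\le m_j$. The hypothesis supplies $I_0$.

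Given $I_j$, choose $t_j$ with $|I_j\cap(t_j,1)|=s_j$. By (8) and (10),

$$\int_0^{t_j}\frac{f_{k_j}^2}{\mu_{k_j}}\,dt\le E_{k_j}(t_j)\le\frac{3Km_j}{s_j}.$$

Remove from $I_j$ the part above $t_j$, and the points where the integrand exceeds $3Km_j/s_j^2$. This removes measure at most $2s_j$, so the remaining set $I_{j+1}$ is large enough. On it, apart from a null set that we also discard, (7) gives

$$\mu_{k_{j+1}}\le\frac{8\cdot4^j}{d^2}\cdot\frac{3Km_j^2}{s_j^2}=\frac{6144Km}{d^2}\,m_j\le\frac{m_j}{16}.$$

The intersection of the sets $I_j$ has measure at least $1/4$, and $\mu_{k+d}=0$ on it. This is a contradiction. ∎

Suppose that $h\le e^{-L}$ somewhere in $\overline B_1$, with $L>0$. If $\int_0^1\mu_0\le1/4$, we may apply Lemma 4 with $k=0$ and $m=2\int_0^1\mu_0$. In either case,

$$\int_0^1\mu_0\,dt\ge\min\left(\tfrac14,\ cL^2/K\right). \tag{11}$$

## C. The exact cost of crossing many shells

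Over a long range of radii we can identify the constant in (11). All $o(1)$ terms below are uniform over media and potentials.

**Lemma 5.** *Let $h>0$ be a potential in $B_{e^S}$ with $h\le e^{-L}$ somewhere in $\overline B_1$. If $L\to\infty$, $L^2/\kappa\to0$ and $S/\ln L\to\infty$, then*

$$\bar\mu:=\frac1S\int_0^S\mu_0\,dt\ge(1-o(1))\frac{L^2}{\kappa}.$$

*Proof.* We may assume $\bar\mu\le L^2/\kappa$. Fix $\eta\in(0,1/4)$, and put

$$\ell=L-2,\qquad m=\frac{8L^2}{\eta\kappa},\qquad Q_k=\frac{f_k}{\mu_k}.$$

Then $m\to0$ and $Km\le32L^2/\eta$.

*Step 1: an upper bound on $Q_k$.* By averaging, there are unit intervals $(t_0-1,t_0)\subset(0,\eta S)$ and $(t_1,t_1+1)\subset((1-\eta)S,S)$ on each of which $\int\mu_0\le2\bar\mu/\eta\le m/4$. On at least three quarters of each interval, $\mu_0\le m$.

Fix $k\in[0,\ell]$. At the outer end, (10) gives $E_k(t_1)\le4Kme^{t_1}$.

At the inner end, put $z=e^{1-t_0}E_k(t_0)$. By (8), $f_k^2/\mu_k\le4z$ on at least three quarters of $(t_0-1,t_0)$. So on at least half of that interval, (7) gives $\mu_{k+1}\le\min(m,8zm)$. Since $\mu_{k+1}>0$, we have $z>0$. Lemma 4, rescaled to this shell, now yields

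$$L\le k+1+314\sqrt{8Kzm}.$$

Hence $z\ge c/(Km)$. Integrating (9) between the two ends,

$$\int_{t_0}^{t_1}Q_k\,dt\le\frac{\sqrt\kappa}{2}\ln\frac{E_k(t_1)}{E_k(t_0)}\le\frac{\sqrt\kappa}{2}\left(S+C\ln\frac L\eta\right)=(1+o(1))\frac{S\sqrt\kappa}{2}. \tag{12}$$

This bound is uniform in $k\in[0,\ell]$.

*Step 2: a lower bound on each sphere.* Fix $t$ with $\mu_0(t)\le\eta$. Put $b=\sqrt{1-\eta}$ and $F(k)=\int_k^\ell\sqrt{\mu_l}\,dl$. The coarea inequality gives $Q_k\ge bF(k)/\mu_k$. Since $F'=-\sqrt{\mu_k}$ almost everywhere,

$$\int_0^\ell Q_k^{-1/2}\,dk\le b^{-1/2}\int_0^\ell\frac{-F'}{\sqrt F}\,dk=2\sqrt{F(0)/b}.$$

Let $\bar Q=\ell^{-1}\int_0^\ell Q_k\,dk$. Jensen's inequality gives $\bar Q\ge b\ell^2/(4F(0))$. Therefore

$$Q_0+\bar Q\ge\frac{bF(0)}{\mu_0}+\frac{b\ell^2}{4F(0)}\ge\frac{b\ell}{\sqrt{\mu_0}}. \tag{13}$$

*Step 3: comparison.* Let $I=\{t\in(t_0,t_1):\mu_0(t)\le\eta\}$. Since $\bar\mu\to0$, we have $|I|\ge(1-2\eta-o(1))S$. By (12) and (13),

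$$\int_I\mu_0^{-1/2}\,dt\le(1+o(1))\frac{S\sqrt\kappa}{b\ell}.$$

Hölder's inequality gives $|I|^3\le\left(\int_I\mu_0\right)\left(\int_I\mu_0^{-1/2}\right)^2$. Thus

$$\bar\mu\ge\left((1-2\eta)^3(1-\eta)-o(1)\right)L^2/\kappa .$$

As $\eta$ is arbitrary, the lemma follows. ∎

## D. The solid angle occupied by one instruction

**Lemma 6.** *Let $u\le1$ be a potential in $B_R$ with $u\ge1-\varepsilon$ somewhere in $\overline B_1$. Put*

$$\Omega=\frac1T\int_0^T\langle\mathbf 1_{\{u>1/2\}}\rangle\,dt .$$

*Then $\Omega\ge c\min(1,\Lambda^2/K)$. If $\Lambda\to\infty$, $\Lambda^2/\kappa\to0$ and $T/\ln\Lambda\to\infty$, then $\Omega\ge(1-o(1))\Lambda^2/\kappa$.*

*Proof.* The function $U(t)=\sup_{B_{e^t}}u$ is nondecreasing on $[0,T]$ and takes values in $[1-\varepsilon,1]$. Its increments over disjoint windows therefore sum to at most $\varepsilon$.

Consider a window $(t,t+S)$ with increment $\Delta$, and set $h=4(U(t+S)-u)$ on $B_{e^{t+S}}$. If $h\equiv0$, then $u>1/2$ throughout the window. Otherwise $h>0$, its minimum on $\overline B_{e^t}$ is $4\Delta$, and $\{h<1\}\subset\{u>1/2\}$.

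For the first claim, use $\lfloor T\rfloor\ge T/2$ windows of length one. At least half of them have $\Delta\le4\varepsilon/T=4e^{-\Lambda}$. Apply (11) to each of these with $L=\Lambda-\ln16$. Since $\Lambda\ge\ln20$, we have $L\ge\Lambda/14$.

For the second claim, divide $(0,T)$ into $J=\lceil T/\Lambda\rceil$ equal windows. Their length satisfies $\frac12\min(T,\Lambda)\le S\le\Lambda$. All but a fraction $1/\Lambda$ of them have

$$\Delta\le\Lambda\varepsilon/J=\Lambda Se^{-\Lambda}\le\Lambda^2e^{-\Lambda}.$$

Apply Lemma 5 to each of these with $L=\Lambda-\ln(4\Lambda^2)$. ∎

# IV. Size, contrast and code: parametric analysis

## A. The instruction budget: proof of Theorem 1

Given a code, put $u_i(x)=\omega_x(\Gamma_i)$. These potentials are nonnegative and sum to at most one, so the sets $\{u_i>1/2\}$ are disjoint. Hence $\sum_i\Omega_i\le1$. For $M$ large, Lemma 6 gives $\Omega_i\ge\Lambda_i^2/((1+\eta)\kappa)$. This proves (a).

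A cap of radius $\alpha$ has area fraction $\sin^2(\alpha/2)\le\alpha^2/4$. For $M$ large, the caps in (b) therefore have radius at most $\pi/2$ and depth

$$H_i\ge(1-1/\kappa)\sqrt{1+\eta}\,\Lambda_i\ge(1+\eta/4)\Lambda_i .$$

Condition (6) then holds, and Lemma 1 proves (b).

For optimality, Vitali's covering theorem gives finitely many disjoint caps with area fractions $s_i\le M^{-2}$ and $\sum_is_i\ge1-\eta$. Keep these caps fixed and take $\kappa$ large. Put $T=\kappa$, and choose the tolerances so that $(1+\eta)\Lambda_i^2=s_i\kappa$. All hypotheses of (b) hold, and the resulting code has

$$\sum_i\Lambda_i^2\ge\frac{1-\eta}{1+\eta}\,\kappa .\qquad∎$$

## B. The number of instructions: proof of Theorem 2

The first bound of Lemma 6, together with $\sum_i\Omega_i\le1$, gives $N^*\le C(1+K/\Lambda^2)$.

For the lower bound take $H=5\Lambda$, which satisfies (6) because $\Lambda\ge\ln20$. Note that $K\le4\kappa\le16(1+g^2)$. If $g\ge H$, there are at least $g^2/H^2\ge cK/\Lambda^2$ disjoint caps of radius $H/g$, and Lemma 1 applies. If $g<H$, then $K/\Lambda^2\le C$, and the trivial bound $N^*\ge1$ suffices.

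The asymptotic upper bound is Theorem 1(a). The asymptotic lower bound is Theorem 1(b) applied to the hexagonal packing of Section II.D. ∎

## C. The number of analogue patterns: proof of Theorem 3

In this subsection write $\Lambda=\ln(1/\gamma)$.

For the lower bounds, use Lemma 2 and count caps as in Section IV.B. The choice $H=2\Lambda$ satisfies $24He^{-H}\le\gamma$ and gives the order. The choice $H=\Lambda+2\ln\Lambda$ satisfies the same inequality for large $\Lambda$. Its caps have area fraction $(1+o(1))\Lambda^2/K$, which gives the constant $\pi/\sqrt{12}$.

For the upper bounds, let $\Phi=(u_1,\dots,u_N)$ consist of independent potentials of growth at most $\gamma$. We shall extract many positive potentials whose small values occupy disjoint regions. Let $S\ge1$ and $s\in(0,1/2)$ be parameters, and put $\delta=3\gamma S$.

*Step 1: choosing a scale.* Define

$$V(t)=\max_\nu\ \det\int\Phi\Phi^{\mathsf T}d\nu ,$$

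where $\nu$ ranges over probability measures on $\overline B_{e^t}$. For large $t$ this is positive, and it is $O(e^{2N\gamma t})$. So there is a $t$ with $V(t)>0$ and

$$V(t+S)\le e^{N\delta}V(t).$$

Change the basis so that a maximizing matrix at $t+S$ is $I/N$. Mixing its measure with a point mass at $x$ changes the log-determinant at the initial rate $N|\Phi(x)|^2-N$. Maximality therefore gives $|\Phi|\le1$ on $\overline B_{e^{t+S}}$.

Let $\nu$ be a maximizer at $t$, with matrix $\Sigma$. Then $\det(N\Sigma)\ge e^{-N\delta}$. The arithmetic–geometric mean inequality gives $\operatorname{tr}\Sigma\ge1-\delta$. By Markov's inequality, the set

$$X=\{x\in\overline B_{e^t}:1-|\Phi(x)|^2\le\delta/s^2\}$$

has $\nu(X)\ge1-s^2$.

*Step 2: finding separated points.* Choose a maximal family $x_1,\dots,x_{N'}\in X$ whose images under $\Phi$ are at mutual distances at least $s$.

Suppose $N'<N$, and take an $N'$-dimensional subspace containing these images. Every point of $\Phi(X)$ lies within $s$ of this subspace. So the block of $\Sigma$ on its orthogonal complement has trace at most $2s^2$. The block on the subspace itself has trace at most one. By Fischer's determinant inequality,

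$$e^{-N\delta}\le\left(\frac N{N'}\right)^{N'}\left(\frac{2s^2N}{N-N'}\right)^{N-N'}\le2^N(2s^2)^{N-N'} .$$

In all cases, then,

$$N'\ge N\left(1-\frac{\ln2+\delta}{\ln(1/(2s^2))}\right). \tag{14}$$

*Step 3: forming positive potentials.* On $B_{e^{t+S}}$ put

$$h_i=8s^{-2}\left(1-\Phi(x_i)\cdot\Phi\right)\ge0 .$$

Then $|\Phi-\Phi(x_i)|^2\le s^2h_i/4$, so the sets $\{h_i<1\}$ are disjoint. Also $h_i(x_i)\le24\gamma S/s^4=:e^{-L}$. If $L>0$ and $N'\ge2$, no $h_i$ vanishes identically, so each is strictly positive.

Take $S=1$ and $s=1/5$. For $\gamma\le10^{-5}$ we have $N'\ge N/2$ by (14), and $L=\Lambda-\ln15000\ge\Lambda/7$. Summing (11) over the disjoint sets gives $N\le C(1+K/\Lambda^2)$. This bound is also true when $N'=1$.

For the asymptotic bound, take $S=\Lambda$ and $s=1/\Lambda$. Now $N'\ge(1-o(1))N$ and $L=(1-o(1))\Lambda$. Summing Lemma 5 over the disjoint sets gives $N\le(1+o(1))K/\Lambda^2$. ∎

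# V. Specific designs: rose curves and funnels

## A. A link made of thin rose curves

**Proposition.** *There are absolute constants $c,C$ with the following property. Suppose that $\sigma$ is scalar, and that $\{\sigma\ne1\}$ fills at most a fraction $cK^{-4}$ of $B_r$ for every $r\in[r_0,R]$, where $r_0\ge\rho$. If the medium carries a code with two instructions, then $R\le Cr_0$.*

*Proof.* After rescaling, let $0\le u\le1$ be a potential in $B_1$, where the doped fraction is at most $\eta$. We show that its oscillation is at most $7/8$ on a ball of absolute radius.

Caccioppoli's inequality gives $\int_{B_{1/2}}\sigma|\nabla u|^2\le CK$. So the field $F=(\sigma-1)\nabla u\,\mathbf 1_{B_{1/2}}$ satisfies $\|F\|_1\le CK\sqrt\eta$. Also $\Delta u=-\operatorname{div}F$ in $B_{1/2}$.

Let $w$ be the Newton potential of $\operatorname{div}F$. Its kernel is $O(|x|^{-2})$, so $\|w\|_{L^1(B_{1/2})}\le CK\sqrt\eta$. For $\eta\le cK^{-4}$, the function $u-w$ is harmonic in $B_{1/2}$ with $L^1$ norm at most $C$. There is thus an absolute $s>0$ such that $u-w$ stays within $1/8$ of its central value on $B_{es}$. Replacing $u$ by $1-u$ if necessary, assume that this value is at least $1/2$.

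In $B_{es}$, the inequality $u<1/4$ forces $|w|>1/8$. This happens on a set of volume at most $CK\sqrt\eta$. In particular $u\not\equiv0$, so $u>0$. If $u\le1/8$ somewhere in $B_s$, then (11) applied to $h=4u$ shows that the same set has volume at least $c/K$. These bounds conflict when $\eta$ is a small enough multiple of $K^{-4}$. Hence $u>1/8$ on $B_s$.

Iterating from $R$ down to $r_0$ gives

$$|\omega_x(\Gamma)-\omega_y(\Gamma)|\le C(r_0/R)^c\qquad\text{for }x,y\in\overline B_\rho .$$

A code with two instructions makes the left side at least $0.9$. ∎

Now thicken curves $r=a\sin k\theta$, with integer $k$ and $n$ petals in total, into wires of radius $r_w$. Along each half-petal the radius is monotone and the angle changes by at most $\pi/2$. Its part inside $B_{2r}$ is therefore an arc of length at most $6r$. For $r\ge r_w$, the wires fill at most a fraction $Cnr_w^2/r^2$ of $B_r$, whatever the amplitude $a$. They cannot carry even one bit beyond

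$$R=C\max\left(\rho,\ \sqrt n\,K^2r_w\right).$$

Two hemispherical funnels of the same two materials have depth $H=\pi g/2$. By (6), they carry one bit as long as $T\le e^H/(1000H^2)$. For large $K$, this allows

$$R=\rho\exp\left(\exp(c\sqrt K)\right).$$

## B. A link from 10 nm to 20 μm

The size ratio 2000 of the original proposal gives $T<7.61$. Take a scalar contrast $K=10^6$, so that $g>249.9$, and take funnels of depth $H=17$. At least $g^2/H^2>216$ such funnels fit around the core. Lemma 1 bounds the error of each instruction by $4.4\times10^{-4}$.

These figures are values of the proved continuum bounds. They are not a fabrication claim, since we have not estimated how thin the layers of Section II.C must be.

# VI. Conclusion: three advances and the remaining gap

Three results replace the proposed rose rule. First, the capacity of a passive link is determined up to absolute constants for every size ratio $R/\rho\ge e$, every contrast and every tolerance $\varepsilon\le1/20$. Second, at high contrast each reliable instruction needs a fraction $\Lambda^2/\kappa$ of the sphere, and a laminated funnel of that solid angle suffices. Third, the number of slowly growing potentials is determined throughout the range between the Bombieri–Giusti threshold and a fixed exponent.

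The constant in Theorem 1 is exact. For equal tolerances, and in Theorem 3, the leading constant is only confined between $\pi/\sqrt{12}\approx0.907$ and $1$, because equal circular caps do not tile the sphere. We do not know the best cell shape. The model also assumes passive diffusion with no minimum feature size, so amplifying relays, coherent transport and molecular granularity lie outside these theorems.
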